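# Three-dimensional quantum percolation with random phases violates Anderson universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bond percolation with random Peierls phases on the cubic lattice. We prove that the ensemble-averaged multifractal dimensions obey $(q-1)D_q\le D_1/2$ for all $q>1$, unless the density of states itself diverges as a power of the system size. This holds at every concentration $p_c<p<1$ and every energy $0<|E|<1$, and hence at the metal-insulator transition. The measured exponents of the unitary Anderson transition violate this inequality. Independently of any numerical input, we show that $D_q$ cannot be a nonzero constant along the mobility edge. We also show that the fraction of level spacings below $s$ exceeds every power of $s$. All results hold after the degenerate and molecular states have been discarded.

## 1 Introduction

Percolation is the simplest model of a structurally disordered solid [1]. At low temperature interference controls its transport, and electrons may be localized even on the infinite cluster. In the Anderson model the corresponding transition has critical exponents that depend only on dimension and symmetry class [2]. A long-standing question is whether quantum percolation shares these exponents.

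The evidence so far is numerical. Following Berkovits and Avishai [3], Kaneko and Ohtsuki [4] analyzed level spacings in the window $0.2<|E|<0.8$. With time reversal symmetry (TRS) they obtained $p_q=0.324$ and $\nu=1.45\pm0.11$. With random phases they obtained $p_q=0.308$ and $\nu=1.25\pm0.08$. They suggested that both models belong to the Anderson classes, although the critical spacing distribution deviated from the Anderson one. Ujfalusi and Varga [5] later found $\nu=1.622\pm0.035$ for the TRS site model, from single-site moments of order $0\le q\le1$. They too concluded in favor of universality, while noting anomalous variations of $D_q$ along the mobility edge. For the unitary Anderson transition, simulations give $\nu\approx1.44$, $D_1\approx1.9$ and $D_2\approx1.2$ [6,7].

Rigorous work has treated other questions, such as the finitely supported "molecular" states [8] and the inequality $p_q>p_c$ on trees [9]. We know of no rigorous result on multifractal exponents for the cubic lattice.

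Here we show that, for the random-phase model of [4], universality fails for the exponents $D_q$ with large enough $q$ and for the spacing law. The cause is a family of states that are nonzero on the whole cluster but are trapped behind weak links.

Weak links are known to produce multifractality on random graphs whose hopping distribution reaches zero [10]. In our model every open bond has modulus one, and the weak links arise from interference. We use Aharonov–Bohm caging [11] and the antiresonance of a dangling end (see [12]). We also use a form of spectral averaging [13] that resembles the known relation between intensities and delay times [14].

## 2 Model and method

### Model

On the periodic cube of side $L$, consider

$$H=\sum_{\langle xy\rangle}\big(t_{xy}a_x^\dagger a_y+{\rm H.c.}\big).$$

Independently for each bond, $t_{xy}=e^{i\theta_{xy}}$ with probability $p$ and $t_{xy}=0$ otherwise. The phases are independent and uniform. We fix $p_c<p<1$ and restrict $H$ to the largest cluster $\mathcal C$, breaking ties at random.

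Let $\mathcal I$ be a compact subset of $\{0<|E|<1\}$, for example the window of [4]. Positive constants $c,C$ may depend on $p$, $\mathcal I$ and the order of a moment. They do not depend on $L$ or on the energy interval $J\subset\mathcal I$, except in Theorem 3, where $J$ is fixed.

Call a level **regular** if it is nondegenerate and its eigenfunction vanishes at no site of $\mathcal C$. From now on $E_n,\psi_n$ denote regular levels and their normalized eigenfunctions. For $f\ge0$ put

$$S[f]=\frac1{L^3|J|}\Big\langle\sum_{E_n\in J}\sum_{x\in\mathcal C}f(|\psi_n(x)|^2)\Big\rangle .$$

Let $\Pi_q=S[u^q]$. Then $\rho=\Pi_1$ is the density of regular levels, and $\Pi_q/\rho$ is their mean inverse participation ratio of order $q$. The density of trapped levels is

$$T_\kappa=\frac1{L^3|J|}\Big\langle\#\{E_n\in J:\ \max_x|\psi_n(x)|^2\ge\kappa\}\Big\rangle .$$

Normalization of the eigenfunctions gives

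$$\Pi_q\ge\kappa^qT_\kappa,\qquad T_\kappa\ge\kappa\,S[\mathbf 1_{u\ge\kappa}],\qquad \Pi_r\le L^{3(1-r)}\rho\quad(0\le r<1).\tag{1}$$

To define exponents at an energy $E$, take intervals $J_L$ shrinking to $E$ at any rate and set

$$D_q=\limsup_{L\to\infty}\frac{\ln(\Pi_q/\rho)}{(1-q)\ln L},\qquad D_1=\lim_{r\uparrow1}D_r .$$

These are the single-site ensemble-averaged dimensions used in [5]. We call the density of states **noncritical** if $\rho(J_L)=L^{o(1)}$. We shall see that $\rho\ge c$, so this only excludes power-law growth. In the Anderson model with a bounded potential density, $\rho$ is bounded by Wegner's estimate [15].

### A ring as a probe

Let $K$ be a finite connected graph with phases. Let $G=(E-H_K)^{-1}$, fix $b\in K$, and put

$$g=G(b,b),\qquad \tau_K=-g'=\sum_y|G(y,b)|^2 .$$

Almost surely no $G(y,b)$ vanishes identically in $E$. Indeed, its leading coefficient at large $E$ is a sum of distinct phase monomials, one for each shortest path from $b$ to $y$.

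Attach a plaquette $o,d_1,d_2,d_3$ with flux $\varphi$ by the single bond $bo$. We call it a ring. Define

$$P=E^4-4E^2+2,\qquad R=E^3-2E,\qquad h=P-Rg .$$

**Lemma 1.** (i) For all but finitely many $\varphi$, every eigenvalue in $\mathcal I$ that has an eigenvector with $\psi(o)\ne0$ is regular.

(ii) On $\{|h|<2\}$ there is a function $w(E)$ with $(C+\tau_K)^{-1}\le w\le(1+\tau_K)^{-1}$ such that, for all $f\ge0$,

$$\int_0^{2\pi}\frac{d\varphi}{2\pi}\sum_{E_n\in J}f(|\psi_n(o)|^2)\ \ge\ c\int_{J\cap\{|h|<2\}}\frac{f(w)}{w}\,dE .$$

*Proof.* Set $\psi(o)=1$ and put the flux on the bond $od_3$. Since $R\neq0$ on $\mathcal I$, the equations on the ring give

$$\big(\psi(d_1),\psi(d_2),\psi(d_3)\big)=R^{-1}\big(E^2-1+e^{i\varphi},\ E(1+e^{i\varphi}),\ 1+(E^2-1)e^{i\varphi}\big).$$

On $K$ we need $(E-H_K)\psi=\delta_b$, which implies $\psi(b)=g(E)$. This remains true for $E\in\sigma(H_K)$, because solvability then makes the singularity of $g$ removable. The equation at $o$ becomes $(P-2\cos\varphi)/R=g$, that is,

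$$h(E)=2\cos\varphi .\tag{2}$$

Let $Z$ be the finite set consisting of $\sigma(H_K)$ and the zeros of all $G(y,b)$. Exclude the finitely many $\varphi$ with $\sin\varphi=0$ or $2\cos\varphi\in h(Z)$. Then each root of (2) in $\mathcal I$ lies outside $Z$. Its eigenvector is determined by $\psi(o)$ and vanishes nowhere. This proves (i).

The energy derivative of $(P-2\cos\varphi)/R-g$ is $\|\psi\|^2=1+\sum_i|\psi(d_i)|^2+\tau_K$. At a root, the normalized intensity $w=\|\psi\|^{-2}$ therefore obeys the stated bounds, and $h'=R/w$. Changing variables from $\varphi$ to $E$ in (2), the left side of (ii) equals

$$\frac1\pi\int_{J\cap\{|h|<2\}}\frac{|R|}{\sqrt{4-h^2}}\,\frac{f(w)}{w}\,dE .$$

Since $|R|\ge c$ on $\mathcal I$, (ii) follows. ∎

### Attaching a pattern to the largest cluster

We use one standard fact. For $p>p_c$, with probability tending to one, $\mathcal C$ has $(P_\infty+o(1))L^3$ sites and every other cluster has $o(L^3)$ sites. Here $P_\infty>0$ is the percolation probability. The result for boxes [16] gives this on the torus, because the fraction of sites in clusters of size at least $k$ tends to $P_\infty$ as $L\to\infty$ and then $k\to\infty$.

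Let $U$ be a box and $a$ a site adjacent to it. Close all bonds touching $U$. Let $O$ be the cluster of $a$ in the resulting configuration, with its phases, and let $\mathcal G$ be the event that no cluster is larger than $O$.

**Lemma 2.** For $L\ge L_0(p)$ and $|U|\le L/4$, we have $\mathrm{Prob}(\mathcal G)\ge\frac12P_\infty\,p^{81|U|}$.

*Proof.* With probability at least $P_\infty/2$, the cluster $\mathcal C$ meets $U$ and exceeds every other cluster by more than $|U|$ sites. The shell of sites at sup-distance one from $U$ is connected and contains at most $81|U|$ bonds. Open these bonds and close those touching $U$. The cluster of the shell now contains $a$ and $\mathcal C\setminus U$, so it is the largest. Hence $\mathcal G$ has probability at least $P_\infty/2$ conditionally on the shell being open. ∎

The bonds touching $U$ are independent of $O$ and $\mathcal G$. Any prescribed pattern on them has probability at least $\mu^{6|U|}$, where $\mu=\min(p,1-p)$. On $\mathcal G$, a pattern attached only at $a$ belongs to the unique largest cluster.

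### The trap

Take $a=(0,0,0)$ and $U=\{1,\dots,n+5\}\times\{0,\dots,m+1\}\times\{0\}$, with $n\ge0$ and $m\geq1$. Omitting the third coordinate, the pattern $(j,k)$, for $j\in\{1,2\}$ and $0\le k\le n$, has four parts in series:

1. A lead from $a$ along the first axis to $(j,0)$.
2. A plaquette with flux $\chi$ and opposite corners $(j,0)$ and $y_0=(j+1,1)$.
3. A spine $y_i=(j+1+i,1)$, $1\le i\le k$. Each of these sites carries a *tooth*, a dangling path of $m$ sites in the second direction.
4. A ring attached to $b=y_k$, with $o=(j+k+2,1)$.

All other bonds touching $U$ are closed. The fluxes $\chi$ and $\varphi$ are independent and uniform, and all other phases in the pattern can be gauged away.

Replace the two side corners of the plaquette in part 2 by their even and odd combinations $e$ and $e'$. The lead then couples only to $e$, with amplitude $\sqrt2$. The site $y_0$ couples to $e$ with modulus $t=\sqrt2\,|\cos(\chi/2)|$, and to $e'$ with modulus $\sqrt{2-t^2}$. The probability density of $t$ on $(0,\sqrt2)$ is at least $\sqrt2/\pi$. This is the weak link.

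Let $\gamma_j(E)$ be the Green function at $e$ of the system formed by $O$, the lead and $e$. If $z$ is the Green function at $(1,0)$ of $O$ together with that one site, then

$$\gamma_1^{-1}=E-2z,\qquad \gamma_2^{-1}=E-\frac2{E-z}.$$

If $|E-2z|<1/2$, then $|E-z|<3/4$ and $|\gamma_2|<3/5$. So for almost every $E\in\mathcal I$ we can choose $j=j(E,O)$ with $|\gamma_j|\le2$. We make this choice and write $\gamma=\gamma_j$ and $\tau=-\gamma_j'$. The operator involved has norm at most 6, so $\tau\ge1/49$. Note that $\tau$ depends only on $E$ and $O$.

Let $g_i$ be the Green function at $y_i$ of the system truncated after $y_i$ and its tooth, and let $\tau_i=-g_i'$. Then

$$g_0^{-1}=\frac{E^2-2}{E}+t^2\Big(\frac1E-\gamma\Big),\qquad \tau_0=g_0^2\Big(1+\frac{2-t^2}{E^2}+t^2\tau\Big).$$

At $t=0$ we have $|g_0|<1$ and $P-Rg_0=E^4-5E^2+2$, which lies in $(-2,2)$ for $0<|E|<1$. By compactness there is $t_0\in(0,1)$, depending only on $\mathcal I$, such that for $t\le t_0$

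$$c\le|g_0|\le2,\qquad |P-Rg_0|<2,\qquad c(1+t^2\tau)\le\tau_0\le C(1+t^2\tau).\tag{3}$$

Write $\langle\!\langle F\rangle\!\rangle=|J|^{-1}\int_J\langle\mathbf 1_{\mathcal G}F\rangle\,dE$. By translation invariance, $S[f]=|J|^{-1}\langle\sum_{E_n\in J}f(|\psi_n(o)|^2)\rangle$ for any fixed site $o$, the sum being zero when $o\notin\mathcal C$. Restrict this expectation to $\mathcal G$ and the pattern $(j,k)$, and apply Lemma 1. Average the two bounds for $j=1,2$, keeping at each $(E,O)$ only the term $j=j(E,O)$. This gives

$$S[f]\ \ge\ c\,\mu^{6|U|}\,\Big\langle\!\!\Big\langle\int_0^{t_0}\frac{f(w)}{w}\,dt\Big\rangle\!\!\Big\rangle,\qquad \frac1{C+\tau_k}\le w\le\frac1{1+\tau_k},\tag{4}$$

provided $|P-Rg_k|<2$ for $t\le t_0$. For $k=0$ this condition holds by (3).

## 3 Result

Table I summarizes the results.

**Table I.** Comparison with the unitary Anderson model. The first three rows assume a noncritical density of states.

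| Quantity | Anderson model | Random-phase percolation (proved) |
|---|---|---|
| Critical $D_1,D_2$ | $1.9,\ 1.2$ (numerical) | $D_2\le D_1/2$ |
| $D_q$ in the metal, $q>1$ | $3$ (expected) | $D_q\le3/(2q-2)$ |
| $D_q$ along the mobility edge, $q>1$ | constant (expected) | zero on a dense set |
| Fraction of spacings below $s$ | $\le Cs$ (proved) | $\ge c_\varepsilon s^\varepsilon$ for every $\varepsilon>0$ |

### An inequality between exponents

**Theorem 1.** Let $p_c<p<1$ and $0\le r<1$. There are $\kappa,c>0$ such that, for all large $L$ and every interval $J\subset\mathcal I$,

$$\rho\ge c,\qquad T_\kappa\ \ge\ c\,\Pi_r^{-1/(2-2r)} .$$

Consequently, wherever the density of states is noncritical,

$$(q-1)D_q\ \le\ \tfrac12D_1\ \le\ \tfrac32\qquad\text{for all }q>1.\tag{5}$$

*Proof.* Take $n=k=0$ and $m=1$. Then $U$ is fixed, and Lemma 2 gives $\langle\!\langle1\rangle\!\rangle\ge c$. By (3) and (4), $w$ is comparable to $(1+t^2\tau)^{-1}$. The choice $f(u)=u$ in (4) gives $\rho\ge c$.

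Next take $f(u)=u^r$ and keep only $t\in[t_0/2,t_0]$. This gives

$$\Pi_r\ge c\,\langle\!\langle\tau^{1-r}\rangle\!\rangle .\tag{6}$$

For $t\le t_0/(7\sqrt\tau)$ we have $t\le t_0$ and $t^2\tau\le1$, so $w\ge\kappa$ for some constant $\kappa>0$. Taking $f=\mathbf 1_{u\ge\kappa}$ and using (1), we get

$$T_\kappa\ge c\,\langle\!\langle\tau^{-1/2}\rangle\!\rangle .\tag{7}$$

The function $x\mapsto x^{-1/(2-2r)}$ is convex and decreasing, and it maps $\tau^{1-r}$ to $\tau^{-1/2}$. Jensen's inequality for the normalized average, together with (6) and (7), gives the bound on $T_\kappa$.

By (1), $\Pi_q\ge c\,\Pi_r^{-1/(2-2r)}$. Taking logarithms gives $(q-1)D_q\le D_r/2$, and $D_r\le3$ by (1). Let $r\uparrow1$. ∎

The theorem is uniform in the position and width of $J$. It therefore applies to the shrinking windows needed at a critical point.

With the Anderson value $D_1\approx1.9$, inequality (5) requires $D_2\lesssim0.95$. The directly measured Anderson value is about $1.2$ [6]. The value inferred from $q=-1$ data [7] through the symmetry $q\leftrightarrow1-q$ [14] is about $1.05$. Both violate the bound. Given these data, $D_1$ and $D_2$ cannot both take their Anderson values at any energy in the window of [4].

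### Variation along the mobility edge

The next result needs no numerical input. Let $E_*=2\cos(\pi l/(m+1))$ be an eigenvalue of a tooth, with $0<|E_*|<1$. As $l$ and $m$ vary, these energies are dense in $(-1,1)$. We take $\mathcal I$ to contain a neighborhood of $E_*$.

The Green function $v(E)$ at the end of a tooth has a simple pole at $E_*$. Hence there are $A,\delta_0>0$ such that, for $0<|E-E_*|\le\delta\le\delta_0$, the energy $E$ is not a tooth eigenvalue and

$$|v|\ge(A\delta)^{-1}\ge6,\qquad -v'\le Av^2 .\tag{8}$$

**Theorem 2.** Fix $E_*$ and a compact set $\mathcal P\subset(p_c,1)$. There are $B,\kappa,c,\delta_1>0$ with the following property. If $p\in\mathcal P$, $\delta\le\delta_1$ and $L\ge L_1(p)$, then every interval $J\subset[E_*-\delta,E_*+\delta]$ with $\rho(J)\le L$ satisfies

$$T_\kappa\ \ge\ c\,L^{-B/\ln(1/\delta)} .$$

*Proof.* Along the spine,

$$g_i=(E-v-g_{i-1})^{-1},\qquad \tau_i=g_i^2(1-v'+\tau_{i-1}).$$

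Starting from $|g_0|\le2$, induction and (8) give $|g_i|\le2/|v|\le2A\delta$ and $\tau_i\le1+4A+(2A\delta)^2\tau_{i-1}$. With (3), this yields

$$\tau_n\le C+C(2A\delta)^{2n}(1+\tau).\tag{9}$$

Also $P\in(-1,2)$ for $0<|E|<1$. So $|P-Rg_n|<2$ for $n\ge1$ and small $\delta$, and (4) applies with $k=n$.

Take $n=\lceil4\ln L/\ln(1/\delta)\rceil$. Then $|U|=(n+5)(m+2)\le L/4$ for large $L$. By Lemma 2, both $\langle\!\langle1\rangle\!\rangle$ and the prefactor in (4) are at least $e^{-C_1n}$, where $C_1$ depends only on $E_*$, $m$ and $\mathcal P$.

First use the pattern $k=0$ in this box, with $f=1$. Since $\Pi_0\le L^3\rho\le L^4$, we get $\langle\!\langle\tau\rangle\!\rangle\le Ce^{C_1n}L^4$. By Markov's inequality, the set of $(E,O)$ on which $\tau\le2Ce^{2C_1n}L^4$ has weight at least $e^{-C_1n}/2$.

Now use the pattern $k=n$ in the same box. Choose $\delta_1$ so small that $2A\delta e^{C_1}\le\delta^{1/2}$ for $\delta\le\delta_1$. On the set just found, (9) gives $\tau_n\le C+C\delta^nL^4\le C$, so $w\ge\kappa$. Then (1) and (4) give $T_\kappa\ge ce^{-2C_1n}$, which is the claim with $B=8C_1$. ∎

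**Corollary.** For every $\varepsilon>0$ there is an open dense set of energies in $(-1,1)$ on which $(q-1)D_q\le\varepsilon$. This holds for all $q>1$ and all $p\in\mathcal P$ at which the density of states is noncritical. Under the same condition, $D_q=0$ on a dense $G_\delta$ set of energies.

*Proof.* Around each $E_*$ take an open interval of radius $\delta\le\delta_1$ with $B/\ln(1/\delta)\le\varepsilon$, and use $\Pi_q\ge\kappa^qT_\kappa$. The union of these intervals is open and dense. For the last statement, intersect over $\varepsilon=1,\frac12,\frac13,\dots$ and note that $D_q\ge0$ because $\Pi_q\le\rho$. ∎

Consider any arc of the mobility edge $p_q(E)\in\mathcal P$ over an energy interval in $(-1,1)$. Either the density of states has a power-law singularity somewhere on the arc, or $D_q$ vanishes on a dense subset of it for every $q>1$. Both alternatives contradict Anderson universality, under which the density is bounded and $D_q$ is a positive constant.

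### Level spacings

Fix an interval $J\subset\mathcal I$. Let $N_L(s)$ be the number of pairs of consecutive regular levels in $J$ whose distance is at most $s/L^3$. For the Anderson model with a bounded potential density, with or without a magnetic field, Minami's estimate [17] bounds the mean of the analogous count by $CsL^3$.

**Theorem 3.** For $p_c<p<1$ and every $\varepsilon>0$ there is $c_\varepsilon>0$ such that

$$\liminf_{L\to\infty}L^{-3}\langle N_L(s)\rangle\ \ge\ c_\varepsilon s^\varepsilon\qquad(0<s\le1).$$

*Proof.* Choose $E_*$ in the interior of $J$, and $\delta\le\delta_0$ so small that $W=[E_*+\delta/4,E_*+\delta]\subset J$. Choose $\ell$ so that a path of $\ell$ sites has two eigenvalues in $W'=[E_*+\delta/2,E_*+3\delta/4]$.

*A nearly confined state.* Let $Y$ be the tree formed by a spine $y_1,\dots,y_n$ with teeth, continued beyond $y_n$ by a bare path of $\ell$ sites. Deleting $y_n$ isolates that path. By interlacing, $Y$ therefore has an eigenvalue $\lambda\in W'$.

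Its normalized eigenvector $\phi$ obeys $\phi(y_i)=g_i\phi(y_{i+1})$. Here $y_{n+1}$ is the first site of the bare path, and $g_i$ follows the recursion above with $g_0=0$. Hence

$$|\phi(y_1)|\le\eta:=(2A\delta)^n .$$

We take $n\ge n_0$, where $n_0$ is large enough that $2\eta\le\delta/4$.

*Many copies.* Attach $Y$ through a path $a,z_1,z_2,y_1$, and attach a ring to each of $z_1$ and $z_2$. This pattern fits in a box of size $(n+\ell+2)\times(m+1)\times3$, with the spine along the first axis, the teeth along the second, and the rings in the upper two layers.

Consider a packing of the torus by translates of this box with disjoint shells. Let $M$ count the translates in which both the pattern and $\mathcal G$ occur. Lemma 2 gives, for large $L$,

$$\langle M\rangle\ge c'e^{-C_2n}L^3 .$$

Here $C_2$ depends only on $p$ and $m$, and $c'>0$ is independent of $n$ and $L$.

The $M$ gauge-transformed copies of $\phi$ span a space $F$ of dimension $M$. Their errors $(H-\lambda)\phi$ sit on distinct sites $z_2$, so $\|(H-\lambda)\xi\|\le\eta\|\xi\|$ for all $\xi\in F$. The spectral projection onto $[\lambda-2\eta,\lambda+2\eta]\subset W$ is therefore injective on $F$.

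*The resulting levels are regular.* Let $\psi$ be an eigenvector of a nonregular eigenvalue in $W$. By Lemma 1(i), it almost surely vanishes at the site $o$ of each ring. It then vanishes on both rings, and the equations at the sites $o$ give $\psi(z_1)=\psi(z_2)=0$. The equation at $z_2$ gives $\psi(y_1)=0$.

Since $W$ contains no tooth eigenvalue, $\psi$ vanishes on the first tooth, hence at $y_2$, and by induction on all of $Y$. Thus $\psi\perp F$. It follows that at least $M$ regular levels lie in $[\lambda-2\eta,\lambda+2\eta]$.

*Counting spacings.* At most $4\eta L^3/s$ of the spacings between these levels exceed $s/L^3$. Therefore

$$\liminf_{L\to\infty}L^{-3}\langle N_L(s)\rangle\ge c'e^{-C_2n}-4\eta/s .$$

Fix $\delta$ so that $2A\delta\le e^{-C_2(1+1/\varepsilon)}$. Let $n\geq n_0$ be the smallest integer with $8e^{-C_2n/\varepsilon}\le c's$. The right side is then at least $\frac12c'e^{-C_2n}\ge c_\varepsilon s^\varepsilon$. ∎

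There are at most $L^3$ levels, so the same lower bound holds for the fraction of spacings below $s$. It survives any unfolding by a factor bounded above and below. With such an unfolding, the spacing law in a fixed window is neither the Poisson law nor the Wigner surmise, even after all degeneracies are removed. At $p_q$ it also differs from the critical law of the Anderson model.

### Scope

The proofs hold for every $p\in(p_c,1)$ and do not assume that a transition exists. They do not determine $\nu$ or $p_q$. They rely on continuous fluxes and so do not cover the TRS model.

The trapped levels may be a vanishing fraction of the spectrum at a fixed energy. Our results therefore leave open whether $\nu$, moments over boxes of size proportional to $L$, and spacings unfolded with the exact density of states are universal. They do exclude the strong form of the conjecture, in which the random-phase model shares all critical exponents of the unitary Anderson transition.

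## References

[1] D. Stauffer and A. Aharony, *Introduction to Percolation Theory* (Taylor & Francis, 1992).

[2] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[3] R. Berkovits and Y. Avishai, Phys. Rev. B **53**, R16125 (1996).

[4] A. Kaneko and T. Ohtsuki, Ann. Phys. (Leipzig) **8** (1999), arXiv:cond-mat/9911214.

[5] L. Ujfalusi and I. Varga, Phys. Rev. B **90**, 174203 (2014).

[6] L. Ujfalusi and I. Varga, Phys. Rev. B **91**, 184206 (2015).

[7] J. Lindinger and A. Rodríguez, Phys. Rev. B **96**, 134202 (2017).

[8] S. Kirkpatrick and T. P. Eggarter, Phys. Rev. B **6**, 3598 (1972); J. T. Chayes, L. Chayes, J. R. Franz, J. P. Sethna and S. A. Trugman, J. Phys. A **19**, L1173 (1986).

[9] S. Becker and I. Oltman, arXiv:2609.38017.

[10] L. F. Cugliandolo, G. Schehr, M. Tarzia and D. Venturelli, arXiv:2404.06931; J. W. Baron and T. Rogers, arXiv:2606.10915.

[11] J. Vidal, R. Mosseri and B. Douçot, Phys. Rev. Lett. **81**, 5888 (1998).

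[12] G. Schubert, A. Weiße and H. Fehske, Phys. Rev. B **71**, 045126 (2005).

[13] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[14] A. Ossipov and Y. V. Fyodorov, Phys. Rev. B **71**, 125133 (2005); A. D. Mirlin, Y. V. Fyodorov, A. Mildenberger and F. Evers, Phys. Rev. Lett. **97**, 046803 (2006).

[15] F. Wegner, Z. Phys. B **44**, 9 (1981).

[16] A. Pisztora, Probab. Theory Relat. Fields **104**, 427 (1996).

[17] N. Minami, Commun. Math. Phys. **177**, 709 (1996); G. M. Graf and A. Vaghi, Lett. Math. Phys. **79**, 17 (2007).
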